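\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,dsfont}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathds{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Chaos at Zero Temperature in a Bidimensional Model\\ without Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the bidimensional full shift there are locally constant potentials whose equilibrium measures all oscillate between two disjoint subshifts as the temperature goes to zero. The known constructions embed Turing machines in hierarchical tilings. We give an elementary proof, with an explicit potential that takes the values $0$ and $1$ on an alphabet of twelve letters. At inverse temperature $k\log 2$, every equilibrium measure is close to a periodic grid of $k\times k$ squares, and the parity of $k$ can be read at almost every site.

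\medskip
\noindent\textbf{Keywords:} equilibrium measure, zero-temperature limit, subshift of finite type.
\end{abstract}

\section{Introduction}

A basic question about a classical lattice system is what becomes of its equilibrium states when it is cooled. Let $\cA$ be a finite alphabet, let $\Sigma^d(\cA):=\cA^{\ZZ^d}$, and let $\varphi:\Sigma^d(\cA)\to\RR$ be a \emph{locally constant potential}, that is, a function of finitely many coordinates. An \emph{equilibrium measure} at inverse temperature $\beta$ is a shift-invariant probability measure that attains the \emph{pressure}
\[
P(\beta\varphi):=\sup_{\mu}\Big\{h(\mu)-\beta\int\varphi\,d\mu\Big\},
\]
where $\mu$ runs over the shift-invariant probability measures and $h(\mu)$ is the entropy per site. One speaks of \emph{chaos at zero temperature} when no choice of equilibrium measures converges as $\beta\to+\infty$.

Van Enter and Ruszel~\cite{vER} found this behavior in models with continuous spins. For a finite alphabet and a locally constant potential, Br\'emont~\cite{Bremont} ruled it out when $d=1$; see~\cite{JP} for a short proof. Chazottes and Hochman~\cite{CH} showed that it occurs when $d\geq3$, using a simulation theorem of Hochman~\cite{Hochman}.

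The case $d=2$ was settled in the thesis of Dalle Vedove~\cite{DV}, developed further with Barbieri, Bissacot and Thieullen in~\cite{BBDT}, and independently by Chazottes and Shinoda~\cite{CS}. These proofs rest on the simulation theorems of Aubrun and Sablik~\cite{AS} and of Durand, Romashchenko and Shen~\cite{DRS} respectively, and they need estimates on the internal structure of the simulating tilings. Gayral, Sablik and Taati~\cite{GST} later obtained a much more general realization theorem by running Turing machines inside Robinson tilings.

We prove the main theorem of~\cite{DV} with no computation and no hierarchy of scales. The idea is as follows. Vertical walls cut the plane into strips, and each site of a wall carries two free bits. A local rule obliges a strip of width $m$ to pay one unit of energy every $m$ rows. At $\beta=k\log2$, entropy minus $\beta$ times energy, per site of such a strip, is therefore
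\[
\Big(\frac2m-\frac{k}{m^2}\Big)\log 2 .
\]
This is largest at $m=k$, by a margin of order $k^{-3}$. Breaking the rules can gain only an amount exponentially small in $k$. So almost every strip has width exactly $k$, and it remains to write the parity of the width on the sites of the strip.

Several ingredients are borrowed. Creating entropy by duplicating a letter is a device of Hochman and Meyerovitch~\cite{HM}, used for the present problem in~\cite{CH,DV}. We also keep from~\cite{CH,DV} the plan of penalizing forbidden patterns and comparing two bounds on the pressure. Forcing squares by a diagonal signal is a standard tiling technique. In particular, Bausch, Cubitt and Watson~\cite{BCW} use a grid of squares of free size, and let competing terms of a quantum Hamiltonian select that size. In the physics literature, Nikola, Hexner and Levine~\cite{NHL} describe a tiling model that passes through a sequence of periodic arrangements as the temperature varies. To our knowledge, the model below and this route to non-convergence are new.

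Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:construction} defines the potential. Section~\ref{sec:analysis} contains one estimate each for the pressure, the entropy and the energy, and deduces the following statement from them.

\begin{theorem}\label{thm:main}
There are a finite alphabet $\cA$, a locally constant potential $\varphi:\Sigma^2(\cA)\to\RR$, a sequence $\beta_k\to+\infty$, and disjoint non-empty compact invariant sets $X_A,X_B\subset\Sigma^2(\cA)$ with the following property. For any choice of equilibrium measures $\mu_{\beta_k}$ at inverse temperatures $\beta_k$, every weak$^*$ accumulation point of $(\mu_{\beta_{2k}})_{k\geq0}$ is supported in $X_B$, and every weak$^*$ accumulation point of $(\mu_{\beta_{2k+1}})_{k\geq0}$ is supported in $X_A$.
\end{theorem}

\section{Subshifts and entropy}\label{sec:prelim}

The shift acts on $\Sigma^2(\cA)$ by $(\sigma^ux)_v=x_{u+v}$. We write $e_1=(1,0)$ and $e_2=(0,1)$, and $\llbracket a,b\rrbracket$ for the set of integers from $a$ to $b$. Distances in $\ZZ^2$ are taken in the maximum norm. A \emph{subshift} is a closed invariant set. It is \emph{of finite type} (an SFT) if it is defined by forbidding finitely many finite patterns.

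By an \emph{invariant measure} we mean a shift-invariant Borel probability measure $\mu$. Its entropy is
\[
h(\mu)=\lim_{n\to+\infty}\frac1{n^2}\,H\big(x_u:\ u\in\llbracket1,n\rrbracket^2\big),
\]
where $H$ is the Shannon entropy, with natural logarithms, of the coordinates viewed as random variables under $\mu$. We use only the elementary properties of $H$: it obeys the chain rule, it does not increase under conditioning, and it is at most the logarithm of the number of possible values.

\section{The construction}\label{sec:construction}

\subsection{The local rules}

The alphabet has twelve letters:
\[
\cA:=\{\#_1,\#_2,\#_3,\#_4\}\ \sqcup\ \big(\{0,1\}\times(\ZZ/2\ZZ)^2\big).
\]
A letter $(s,\lambda,\rho)$ of the second kind has \emph{state} $s$ and \emph{label} $(\lambda,\rho)$. The four letters $\#_i$ are the \emph{walls}. They all have state $\#$ and label $(0,0)$. Given a configuration $x$, we write $s_u$ and $(\lambda_u,\rho_u)$ for the state and the label of $x_u$.

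\begin{definition}
The \emph{rules at the site $u$} are the following.
\begin{enumerate}
\item[(R1)] The state of the site above $u$ is
\[
s_{u+e_2}=
\begin{cases}
\# & \text{if } s_u=\#,\\
1 & \text{if } s_u=0 \text{ and } s_{u+e_1}\neq0,\\
1 & \text{if } s_u=1 \text{ and } s_{u+e_2-e_1}=1,\\
0 & \text{otherwise.}
\end{cases}
\]
\item[(R2)] The sites $u$ and $u+e_2$ have the same label.
\item[(R3)] If $s_u\neq\#$, then $\lambda_u=\lambda_{u-e_1}+1$ and $\rho_u=\rho_{u+e_1}+1$.
\end{enumerate}
A \emph{defect} is a site at which one of these rules fails. A \emph{reset} is a site $u$ with $s_u=\#$ and $s_{u+e_1}\neq0$.
\end{definition}

Rule (R1) runs a countdown between two walls, as in Figure~\ref{fig}. Going up one row, the last $0$ turns into a $1$. When no $0$ is left, the left wall is a reset, and the next row is filled with $0$'s again. Rule (R3) makes $\lambda$ and $\rho$ record the parities of the distances to the left wall and to the right wall.

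\begin{figure}[ht]
\[
\begin{array}{ccccccccccc}
\#&0&0&0&0&\#&0&0&0&0&\#\\
\boxed{\#}&1&1&1&1&\boxed{\#}&1&1&1&1&\boxed{\#}\\
\#&0&1&1&1&\#&0&1&1&1&\#\\
\#&0&0&1&1&\#&0&0&1&1&\#\\
\#&0&0&0&1&\#&0&0&0&1&\#\\
\#&0&0&0&0&\#&0&0&0&0&\#
\end{array}
\]
\caption{The states in a defect-free grid of period $5$. Resets are boxed.}\label{fig}
\end{figure}

\subsection{The potential and its SFT}

Let $W$, $R$ and $D$ be the sets of configurations in which the origin is a wall, a reset and a defect, respectively. Note that $R\subset W$.

\begin{definition}\label{def:potential}
Let $F$ be the set of configurations in which the origin is a reset or lies within distance $2$ of a defect. We put
\[
\varphi:=\one_F,\qquad \beta_k:=k\log2\quad(k\geq0).
\]
\end{definition}

The function $\varphi$ depends only on the coordinates in $\llbracket-3,3\rrbracket^2$. Thus, as in~\cite{DV}, it is the indicator function of the forbidden patterns of an SFT, namely
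\[
X:=\{x:\ \sigma^ux\notin F\text{ for all }u\in\ZZ^2\}.
\]
For $c\in\ZZ/2\ZZ$, let $G_c$ be the clopen set of configurations with $s_0\neq\#$ and $\lambda_0+\rho_0=c$. Define
\[
X_A:=X\cap\bigcap_{u\in\ZZ^2}\sigma^{-u}G_1,\qquad
X_B:=X\cap\bigcap_{u\in\ZZ^2}\sigma^{-u}G_0 .
\]
These are disjoint subshifts. They are non-empty, since the configuration with state $0$ and label $(i,i+c)\bmod 2$ at every site $(i,j)$ belongs to $X_A$ if $c=1$ and to $X_B$ if $c=0$.

\subsection{Blocks}

A \emph{block of length $m\geq1$} is a horizontal segment $u,u+e_1,\dots,u+(m-1)e_1$ such that $u$ and $u+me_1$ are walls and no site between them is a wall. Let $C_m$ be the set of configurations in which a block of length $m$ starts at the origin. For an invariant measure $\mu$ we write $p_m:=\mu(C_m)$.

Distinct blocks are disjoint, so the sets $\sigma^{ie_1}C_m$, with $m\geq1$ and $0\leq i<m$, are pairwise disjoint. By invariance, every measurable $f\geq0$ satisfies
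\begin{equation}\label{eq:blocks}
\sum_{m\geq1}\int_{C_m}\sum_{i=0}^{m-1}f\circ\sigma^{ie_1}\,d\mu\ \leq\ \int f\,d\mu .
\end{equation}
Taking $f=1$ gives the first relation below. The second follows from Poincar\'e recurrence, by which almost every wall has another wall to its right:
\begin{equation}\label{eq:pm}
\sum_{m\geq1}m\,p_m\leq1,\qquad \sum_{m\geq1}p_m=\mu(W).
\end{equation}

\section{Analysis at low temperature}\label{sec:analysis}

We first bound the pressure from below by testing it on the grid of period $k$.

\begin{lemma}\label{lem:pressure}
For every $k\geq2$, we have $P(\beta_k\varphi)\geq\dfrac{\log2}{k}$.
\end{lemma}

\begin{proof}
Consider the array of states and labels, $k$-periodic in both directions, defined as follows. For $0\leq j<k$, the states of the sites $(0,j),\dots,(k-1,j)$ form the word $\#\,0^{k-1-j}1^{j}$. For $0<i<k$, the site $(i,j)$ has label $(i,k-i)\bmod2$.

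Rules (R2) and (R3) hold everywhere, and so does (R1). Indeed, if $j<k-1$, it turns the last $0$ of the word into a $1$, and then keeps the following $1$'s, one after another. If $j=k-1$, it turns the $1$'s into $0$'s, one after another, starting next to the wall. So there is no defect, and there is exactly one reset in each $k\times k$ square.

Translate this array by a uniform random vector of $\llbracket0,k-1\rrbracket^2$, and choose the letter of each wall independently and uniformly among the four. The resulting measure $\nu$ is invariant, with $\nu(F)=1/k^2$. Walls have density $1/k$, so conditioning on the translation gives $h(\nu)\geq(\log4)/k$. Hence
\[
P(\beta_k\varphi)\geq\frac{\log4}{k}-\frac{k\log2}{k^2}=\frac{\log2}{k}.\qedhere
\]
\end{proof}

The next lemma, a variant of Fano's inequality, says that only walls and defects produce entropy.

\begin{lemma}\label{lem:entropy}
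For every invariant measure $\mu$ and every $t\geq0$,
\[
h(\mu)\leq\mu(W)\log4+t\,\mu(D)+11e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $Y:=(x_0,x_{e_1},x_{e_2-e_1})$. List the sites of $\llbracket1,n\rrbracket^2$ row by row from the bottom, each row from left to right. With at most $3n$ exceptions, a site $u+e_2$ of the square comes after $u$, $u+e_1$ and $u+e_2-e_1$ in this list. The chain rule and invariance therefore give $h(\mu)\leq H(x_{e_2}\mid Y)$.

For each value $y$ of $Y$, let $S(y)$ be the set of letters that (R1) and (R2), applied at the origin, allow at the site $e_2$. It has four elements if $x_0$ is a wall, and one element otherwise. Put
\[
q(a\mid y):=\begin{cases}1/|S(y)|&\text{if }a\in S(y),\\ e^{-t}&\text{otherwise.}\end{cases}
\]
Then $\sum_aq(a\mid y)\leq1+11e^{-t}$. If $x_{e_2}\notin S(Y)$ the origin is a defect, so
\[
-\log q(x_{e_2}\mid Y)\leq\one_W\log4+t\,\one_D .
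\]
Let $\pi(a\mid y)$ be the conditional law of $x_{e_2}$ given $Y=y$. Evaluating $q$ and $\pi$ at $(x_{e_2}\mid Y)$ and using $\log z\leq z-1$, we get
\[
H(x_{e_2}\mid Y)=\int-\log\pi\,d\mu\ \leq\ \int-\log q\,d\mu+\int\Big(\frac q\pi-1\Big)d\mu .
\]
The first integral on the right is at most $\mu(W)\log4+t\mu(D)$. The second is at most $\max_y\sum_aq(a\mid y)-1\leq11e^{-t}$.
\end{proof}

We now show that a block of length $m$ costs at least $1/m$ on average, and that defects cost something in addition.

\begin{lemma}\label{lem:energy}
For every invariant measure $\mu$,
\[
\mu(F)\geq\sum_{m\geq1}\frac{p_m}{m}+\frac14\,\mu(D).
\]
\end{lemma}

\begin{proof}
Let $E_m$ be the set of $x\in C_m$ such that the origin is a reset or one of the sites $(0,0),\dots,(m,0)$ is a defect.

\emph{The countdown ends within $m$ rows.} For $x\in C_m$, let $z(x)\in\llbracket0,m-1\rrbracket$ be the length of the run of states $0$ that follows the wall at the origin. If $x\in C_m\setminus E_m$, then $z(x)\geq1$ and (R1) holds at $(0,0),\dots,(m,0)$. So in the row above, both walls persist, no wall appears between them, and in the run only the last $0$ becomes a $1$. That is, $\sigma^{e_2}x\in C_m$ and $z(\sigma^{e_2}x)=z(x)-1$. This cannot happen $m$ times in succession. Hence $C_m\subset\bigcup_{j=0}^{m-1}\sigma^{-je_2}E_m$, and
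\begin{equation}\label{eq:tower}
p_m\leq m\,\mu(E_m).
\end{equation}

\emph{The end of a countdown is paid for.} Let $f:=\one_R+\frac12\one_{F\setminus R}$. We claim that $\sum_{i=0}^{m-1}f\circ\sigma^{ie_1}\geq1$ on $E_m$. This is clear if the origin is a reset. Otherwise $m\geq2$, no site of the block is a reset, and some $(i,0)$ with $0\leq i\leq m$ is a defect. At least two sites of the block lie within distance $2$ of that defect, and each contributes $\frac12$. This proves the claim. By \eqref{eq:tower} and \eqref{eq:blocks},
\begin{equation}\label{eq:paid}
\sum_{m\geq1}\frac{p_m}m\leq\sum_{m\geq1}\mu(E_m)\leq\mu(R)+\frac12\,\mu(F\setminus R).
\end{equation}

\emph{Defects cost more.} If $x\in D$, then $x$ and $\sigma^{e_2}x$ both lie in $F$. They do not both lie in $W$, because a wall with a wall above it obeys all the rules. So one of them lies in $F\setminus R$, and $\frac14\mu(D)\leq\frac12\mu(F\setminus R)$. Adding this to \eqref{eq:paid} proves the lemma, since $R\subset F$.
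\end{proof}

We can now prove Theorem~\ref{thm:main} in the following explicit form.

\begin{theorem}\label{thm:final}
Let $\varphi$, $\beta_k$, $X_A$ and $X_B$ be as in Section~\ref{sec:construction}, and for each $k$ let $\mu_{\beta_k}$ be any equilibrium measure at inverse temperature $\beta_k$. Then the weak$^*$ accumulation points of $(\mu_{\beta_{2k}})_{k\geq0}$ are supported in $X_B$, and those of $(\mu_{\beta_{2k+1}})_{k\geq0}$ are supported in $X_A$.
\end{theorem}

\begin{proof}
Let $k\geq2$, $\mu=\mu_{\beta_k}$ and $p_m=\mu(C_m)$, so that $P(\beta_k\varphi)=h(\mu)-\beta_k\mu(F)$. Apply Lemma~\ref{lem:pressure} to the left side. On the right, apply Lemma~\ref{lem:entropy} with $t=\beta_k/8$, Lemma~\ref{lem:energy}, and $\mu(W)=\sum_m p_m$. After division by $\log2$, and since $11/\log2<16$, we obtain
\begin{equation}\label{eq:compare}
\frac1k\ \leq\ \sum_{m\geq1}p_m\Big(2-\frac km\Big)-\frac k8\,\mu(D)+16\cdot2^{-k/8}.
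\end{equation}
Now
\[
2-\frac km=\frac mk\bigg(1-\Big(1-\frac km\Big)^2\bigg),
\qquad\text{and}\qquad
\Big|1-\frac km\Big|\geq\frac1{k+1}\quad\text{for }m\neq k .
\]
By \eqref{eq:pm} we have $\sum_{m\neq k}mp_m\leq1-kp_k$. So the sum in \eqref{eq:compare} is at most
\[
\frac1k\bigg(kp_k+\Big(1-\frac1{(k+1)^2}\Big)(1-kp_k)\bigg)=\frac1k-\frac{1-kp_k}{k(k+1)^2},
\]
and therefore
\[
\frac{1-kp_k}{k(k+1)^2}+\frac k8\,\mu(D)\ \leq\ 16\cdot2^{-k/8}.
\]
Both terms on the left are non-negative. Hence, as $k\to+\infty$,
\begin{equation}\label{eq:limits}
k\,\mu_{\beta_k}(C_k)\to1\qquad\text{and}\qquad k\,\mu_{\beta_k}(D)\to0 .
\end{equation}

In a block of length $k$ without defects, rule (R3) gives the label $(i,k-i)\bmod2$ to the site at distance $i$ from the left wall, for $0<i<k$. At these sites $\lambda+\rho=k\bmod2$. The origin is a non-wall site of a block of length $k$ with probability $(k-1)p_k$. One of the sites $(i,0)$ with $|i|<k$ is a defect with probability at most $2k\mu(D)$. Thus, by \eqref{eq:limits},
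\[
\mu_{\beta_k}(G_{k\bmod2})\ \geq\ (k-1)\,\mu_{\beta_k}(C_k)-2k\,\mu_{\beta_k}(D)\ \longrightarrow\ 1 .
\]
Moreover $\mu_{\beta_k}(F)\to0$, because $0\leq P(\beta_k\varphi)\leq\log12-\beta_k\,\mu_{\beta_k}(F)$.

Let $\mu_\infty$ be an accumulation point along even values of $k$. Since $G_0$ and $F$ are clopen, $\mu_\infty(G_0)=1$ and $\mu_\infty(F)=0$. Since $\mu_\infty$ is invariant, it gives full measure to the closed set $X_B$, which therefore contains its support. Along odd values of $k$, the same argument applies with $G_1$ and $X_A$.
\end{proof}

\begin{remark}
The same example works in every dimension $d\geq3$, which recovers the finite-range theorem of~\cite{CH}. Let $\varphi$ read only the plane $\ZZ^2\times\{0\}$. The entropy of an invariant measure on $\Sigma^d(\cA)$ is at most that of its marginal on this plane, with equality when the parallel planes are independent. So the pressure is unchanged, and the marginal of an equilibrium measure is an equilibrium measure on $\Sigma^2(\cA)$. Theorem~\ref{thm:final} then holds for the sets of configurations whose parallel planes all lie in $X_A$, respectively in $X_B$.
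\end{remark}

\end{document}
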